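# Randomly centered Gaussian small balls without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ have a centered Gaussian law $\mu$ on a separable Banach space, and let $\ell_\varepsilon=-\log\mu(B(X,\varepsilon))$. Dereich and Lifshits proved that $\ell_\varepsilon$ has a deterministic almost sure equivalent when the small ball function $\varphi$ is doubling. We remove this assumption and bound the error by a law of the iterated logarithm with optimal constant. We prove a central limit theorem for every infinite-dimensional $\mu$, and the sharp bounds $\varphi(\varepsilon/\sqrt2)\le\mathbb E\ell_\varepsilon\le\varphi(\varepsilon/\sqrt e)$. We also remove the regularity assumption from their quantization theorem and answer their question on fractional Brownian motion.

## 1. Introduction

Let $X$ be a centered Gaussian vector with law $\mu\ne\delta_0$ in a separable Banach space $E$. Balls are closed. Put
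$$\ell_\varepsilon(x)=-\log\mu(B(x,\varepsilon)),\qquad \varphi(\varepsilon)=\ell_\varepsilon(0),\qquad \ell_\varepsilon=\ell_\varepsilon(X),$$
$$L(\varepsilon)=\mathbb E\ell_\varepsilon,\qquad \sigma^2(\varepsilon)=\operatorname{Var}\ell_\varepsilon,\qquad d(\varepsilon)=\varphi(\varepsilon)-\varphi(2\varepsilon).$$
For independent copies $Y_i$ of $X$, the error of quantization by a random codebook is
$$D(r,s)=\Big(\mathbb E\min_{i\le e^r}\|X-Y_i\|^s\Big)^{1/s}.$$
Let $D_{\rm opt}(r,s)$ be the infimum of the same expression over deterministic codebooks. Throughout, $N$ is a standard normal variable with distribution function $\Phi$, and $f\lesssim g$ means $\limsup f/g\le1$.

### Previous results

The known results use two conditions, imposed for small $\varepsilon$:
$$\text{(R1)}\quad \varphi(\varepsilon)\le\nu\varphi(2\varepsilon),\ \ \nu<\infty;\qquad\qquad \text{(R2)}\quad \varphi(\varepsilon)\ge\tilde\nu\varphi(2\varepsilon),\ \ \tilde\nu>1.$$
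Extending the Hilbert space results of [4], Dereich and Lifshits [6] proved the following.

1. Their main theorem: under (R1), $\ell_\varepsilon/m_\varepsilon\to1$ a.s., where $m_\varepsilon$ is a median of $\ell_\varepsilon$.
2. Under (R1), $\varphi(\varepsilon/\sqrt2)\le L(\varepsilon)\lesssim2\varphi(\varepsilon/2)$.
3. Under (R1) and (R2), $D(r,s)\sim L^{-1}(r)$. The bound $D(r,s)\lesssim2\varphi^{-1}(r/2)$, also under a regularity condition, comes from [5].
4. For Brownian motion in the uniform, Hölder and $L^p$ norms, $\ell_\varepsilon\sim\mathcal K\varepsilon^{-\gamma}$ a.s. Their proof uses the Markov property, and their Remark 6.5 asks for an extension to processes such as fractional Brownian motion.

I know of no later improvement of these statements. Related later work concerns other quantities: optimal codebooks for fractional Brownian motion [7], $mm$-entropy [17], and Mourtada's characterization of $\varphi$ up to universal constants [14].

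### New results

**Theorem 1.** For every $\mu$ and all $\varepsilon,t>0$:

(a) $\varphi(\varepsilon/\sqrt2)\le L(\varepsilon)\le\varphi(\varepsilon/\sqrt e)$.

(b) $\sigma^2(\varepsilon)\le\min\{\tfrac23L(\varepsilon),\,L(\varepsilon)-\varphi(\varepsilon)\}$ and $\displaystyle\sigma(\varepsilon)\ge\frac{d(\varepsilon)}{24\,(1+6\sqrt{d(\varepsilon/8)})}$.

(c) $\mathbb P\big(|\ell_\varepsilon-L(\varepsilon)|>\sigma(\varepsilon)\sqrt{2t}+\sqrt2\,t\big)\le2e^{-t}$.

(d) $\displaystyle d_{\rm TV}\Big(\frac{\ell_\varepsilon-L(\varepsilon)}{\sigma(\varepsilon)},N\Big)\le\frac{3\sqrt2}{\sigma(\varepsilon)}$.

The constants $\sqrt2$ and $\sqrt e$ in (a), the constant $2/3$ in (b), and the order $1/\sigma$ in (d) are optimal.

The lower bound in (a) is from [6]. The next theorem is the improvement of their main theorem.

**Theorem 2.**

(a) For every $\mu$, almost surely
$$\limsup_{\varepsilon\downarrow0}\frac{|\ell_\varepsilon-L(\varepsilon)|}{\sqrt{L(\varepsilon)\log\log L(\varepsilon)}}\le\frac2{\sqrt3},$$
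and equality holds for some $\mu$. In particular, $\ell_\varepsilon\sim L(\varepsilon)\sim m_\varepsilon$ a.s.

(b) If $\mu$ has infinite-dimensional support, then $\sigma(\varepsilon)\to\infty$. Hence $(\ell_\varepsilon-L(\varepsilon))/\sigma(\varepsilon)\to N$ in total variation.

(c) Under (R1) and (R2), $\sigma^2\asymp\varphi$, and for either sign
$$\limsup_{\varepsilon\downarrow0}\frac{\pm(\ell_\varepsilon-L(\varepsilon))}{\sigma(\varepsilon)\sqrt{2\log\log L(\varepsilon)}}=1\quad\text{a.s.}$$

**Theorem 3.** For every $\mu$ with infinite-dimensional support and every $s>0$, we have $D(r,s)\sim L^{-1}(r)$ as $r\to\infty$. Moreover,
$$\varphi^{-1}(r)\lesssim D_{\rm opt}(r,s)\le D(r,s)\lesssim\sqrt e\,\varphi^{-1}(r).$$

Thus in infinite dimension random codebooks are always asymptotically optimal within the factor $\sqrt e$.

For the last theorem, consider a translation invariant family of lower semicontinuous seminorms $\|\cdot\|_I:C(I)\to[0,\infty]$, indexed by compact intervals. As in [6, 13], assume that for some $\beta\in\mathbb R$ and $p\in[1,\infty]$,
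$$\|f(c\,\cdot)\|_{I/c}=c^\beta\|f\|_I,\qquad \|f\|_{[a,c]}\ge\big(\|f\|_{[a,b]}^p+\|f\|_{[b,c]}^p\big)^{1/p},$$
with a maximum on the right if $p=\infty$. Balls refer to $\|\cdot\|=\|\cdot\|_{[0,1]}$. Let $H>\max\{0,\beta+1/p\}$ and $\gamma=(H-\beta-1/p)^{-1}$.

**Theorem 4.** Let $X$ be one of the following:

- the Riemann–Liouville process $R(t)=\int_0^t(t-s)^{H-1/2}dW(s)$;
- fractional Brownian motion of index $H<1$. In this case assume also that $\beta+1/p\ge0$ and that $\|\cdot\|$ is dominated by a Hölder norm of some order $\alpha\in(0,H)$.

If $\varphi(\varepsilon)\sim\mathcal K_0\varepsilon^{-\gamma}$ with $0<\mathcal K_0<\infty$, then there is a constant $\mathcal K$ such that
$$\varepsilon^\gamma\ell_\varepsilon\to\mathcal K\ \text{ a.s.},\qquad 2^{\gamma/2}\mathcal K_0\le\mathcal K\le e^{\gamma/2}\mathcal K_0.$$

By [13], the hypothesis on $\varphi$ holds for both processes in all $L^p$ norms, $1\le p\le\infty$, and all Hölder seminorms of order less than $H$. For Brownian motion in the uniform norm, the interval $[2\mathcal K_0,8\mathcal K_0]$ of [6] shrinks to $[2\mathcal K_0,e\mathcal K_0]$.

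We use the Prékopa–Leindler, Anderson and Gaussian Poincaré inequalities and the Cameron–Martin formula without further reference. Below, $G$ is a standard Gaussian vector in $\mathbb R^k$.

## 2. Functions with bounded Hessian

**Proposition 5.** Let $f:\mathbb R^k\to\mathbb R$ be smooth with $\|\nabla^2f\|_{\rm op}\le\kappa$. Put $F=f(G)-\mathbb Ef(G)$ and suppose $s^2=\mathbb EF^2>0$. Then
$$\mathbb P(|F|>s\sqrt{2t}+\sqrt2\,\kappa t)\le2e^{-t},\qquad d_{\rm TV}(F/s,N)\le3\sqrt2\,\kappa/s.\tag{1}$$

The second-order Poincaré inequality [3, 15] gives a total variation bound of order $\kappa(\mathbb E|\nabla f|^4)^{1/4}/s^2$; see [10] for a recent use with Lipschitz gradients. We replace the gradient norm by $s$, which can be much smaller, so that $s/\kappa\to\infty$ alone implies a central limit theorem. Martingale representation was used for related tail bounds in [8].

*Proof.* Assume $\kappa=1$. Take $G=B_1$ for a Brownian motion $B$ with filtration $(\mathcal F_t)$ and heat semigroup $(P_t)$. Set
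$$v_t=(P_{1-t}\nabla f)(B_t),\qquad A_t=(P_{1-t}\nabla^2f)(B_t),\qquad Q=\int_0^1|v_t|^2dt.$$
Itô's formula gives
$$F=\int_0^1\langle v_t,dB_t\rangle,\qquad dv_t=A_t\,dB_t,\qquad \mathbb EQ=s^2.\tag{2}$$

Shifting $B$ by a Cameron–Martin path $h$ changes $v_t$ by at most $|h(t)|\le\sqrt t\,\|\dot h\|_{L^2}$. So $\sqrt Q$ is $2^{-1/2}$-Lipschitz in Cameron–Martin directions, and the Malliavin derivative satisfies $|DQ|^2\le2Q$. Consequently
$$\operatorname{Var}Q\le2s^2,\qquad \psi(\theta):=\log\mathbb Ee^{\theta Q}\le\frac{\theta s^2}{1-\theta}\quad(0<\theta<1).\tag{3}$$
The first bound is the Poincaré inequality. The second is the Herbst-type bound of [1]: $\psi$ is finite by Gaussian concentration, and the logarithmic Sobolev inequality gives $\theta\psi'-\psi\le\theta^2\psi'$, so $(1-\theta)\psi(\theta)/\theta$ is nonincreasing.

Let $0<|\lambda|<1/\sqrt2$, $1/q=|\lambda|/\sqrt2$ and $1/p=1-1/q$. Since $\mathbb E\exp(p\lambda F-p^2\lambda^2Q/2)\le1$, Hölder's inequality and (3) give
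$$\log\mathbb Ee^{\lambda F}\le\frac1q\,\psi\Big(\frac{pq\lambda^2}2\Big)\le\frac{\lambda^2s^2}{2(1-\sqrt2|\lambda|)}.$$
The Chernoff bound yields the tail estimate in (1).

Next put $\tau=\int_0^1\langle v_t,v_1\rangle dt$. For a Lipschitz $C^1$ function $g$, the martingale representation of $g(F)$ has integrand $\mathbb E[g'(F)v_1\mid\mathcal F_t]$. The Itô isometry therefore gives
$$\mathbb E[Fg(F)]=\mathbb E[\tau g'(F)].$$
By Stein's lemma, in the form used in [3], $d_{\rm TV}(F/s,N)\le2s^{-2}\mathbb E|\tau-s^2|$.

From (2),
$$\mathbb E\langle v_t,v_1-v_t\rangle^2=\mathbb E\int_t^1|A_rv_t|^2dr\le(1-t)\,\mathbb E|v_t|^2.$$
Hence
$$\|\tau-Q\|_2\le\int_0^1\sqrt{1-t}\,\|v_t\|_2\,dt\le s/\sqrt2.$$
Together with (3), this gives $\mathbb E|\tau-s^2|\le3s/\sqrt2$. ∎

We need two further facts. If $f$ is even, its Hermite expansion contains only even degrees, so
$$2\operatorname{Var}f(G)\le\mathbb E|\nabla f(G)|^2\le\mathbb E\|\nabla^2f(G)\|_{\rm HS}^2.\tag{4}$$
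If in addition $f\ge0$ and $\nabla^2f\le I$, then $0\le f(x-\nabla f(x))\le f(x)-\frac12|\nabla f(x)|^2$. In that case
$$\operatorname{Var}f(G)\le\mathbb Ef(G).\tag{5}$$

## 3. The inequalities of Theorem 1

By log-concavity of $\mu$, the function $\ell_\varepsilon(x)$ is jointly convex in $(x,\varepsilon)$. Thus $\varphi$ and $L$ are convex and nonincreasing.

### 3.1. Reduction to finite dimension

Write $\|x\|=\sup_i|z_i(x)|$ with a sequence $z_i\in E^*$. Every lower semicontinuous seminorm has such a representation. Sections 3.1–3.3 and 4.1 apply to any such seminorm with $0<\varphi<\infty$; this is used in Section 7.

Call $w$ a *weight* if $w(x)=\mathbf 1\{\|x\|\le\varepsilon\}$, or $w(x)=\exp(-\theta\|x\|^p)$ with $\theta>0$ and $1\le p<\infty$. Put $f_w(x)=-\log\mathbb Ew(X-x)$.

Replacing the norm by $\max_{i\le n}|z_i|$ gives weights $w_n\downarrow w$, and $f_{w_n}\uparrow f_w$ pointwise. Write $(z_i(X))_{i\le n}=TG$ with $T$ linear. Then $f_{w_n}(X)=f(G)$, where
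$$f(x)=-\log\mathbb E\,\omega(G-x)=\frac{|x|^2}2-\log\mathbb E\big[\omega(G)e^{-\langle x,G\rangle}\big].\tag{6}$$
Here $\omega:\mathbb R^k\to[0,1]$ is even, log-concave and positive near $0$. For an indicator weight, $\omega=\mathbf 1_K$ with $K$ symmetric and convex.

The function $f$ is smooth, even and nonnegative. It is convex by Prékopa's theorem, and the last logarithm in (6) is convex. Therefore
$$0\le\nabla^2f\le I,\qquad f\ge f(0).\tag{7}$$

### 3.2. The mean

Let $\omega=\mathbf 1_K$. As in [6], Jensen's inequality gives $\mathbb Ef(G)\ge-\log\mathbb P(\sqrt2G\in K)$.

For the upper bound, put $u(a,x)=-\log\mathbb P(\sqrt aG\in x+K)$. The heat equation and (7) give
$$2\partial_au=\Delta u-|\nabla u|^2,\qquad 0\le\nabla^2u\le I/a,\qquad|\nabla u|\le|x|/a.$$
For a smooth positive function $b=b(a)$, let $J(a)=\mathbb Eu(a,\sqrt bG)$. The bounds above justify differentiation under the expectation.

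Evaluate all derivatives at $(a,\sqrt bG)$. Since $\nabla u$ is odd, it has mean zero, and the Poincaré inequality gives
$$\mathbb E|\nabla u|^2\le b\,\mathbb E\|\nabla^2u\|_{\rm HS}^2\le\frac ba\,\mathbb E\Delta u.$$
Hence
$$2J'(a)=(1+b')\,\mathbb E\Delta u-\mathbb E|\nabla u|^2\ge\Big(1+b'-\frac ba\Big)\mathbb E\Delta u.\tag{8}$$

Choose $b(a)=a(1-\log a)$ on $[1,e]$. The last bracket vanishes, $b(1)=1$ and $b(e)=0$. Thus
$$\mathbb Ef(G)=J(1)\le J(e)=-\log\mathbb P(\sqrt e\,G\in K).$$
Letting $n\to\infty$ proves (a). It follows that $L$, like $\varphi$, is a decreasing bijection of $(0,\infty)$.

### 3.3. Variance, tails and normal approximation

By (a), $\mathbb Ef_w(X)<\infty$ for every weight; for exponential weights use $f_w\le\theta+\ell_1(\cdot)$. By (5), the increasing sequence $f_{w_n}(X)$ is bounded in $L^2$. So it converges to $f_w(X)$ in $L^2$.

Apply (5) to $f$, to $f-f(0)$, and to the difference of the functions (6) for two radii $\varepsilon'<\varepsilon$. By (7), each of these is even and nonnegative, with Hessian at most $I$. In the limit,
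$$\operatorname{Var}f_w(X)\le\mathbb Ef_w(X),\qquad \sigma^2(\varepsilon)\le L(\varepsilon)-\varphi(\varepsilon),\tag{9}$$
$$\operatorname{Var}(\ell_{\varepsilon'}-\ell_\varepsilon)\le L(\varepsilon')-L(\varepsilon).\tag{10}$$

Both bounds in (1) pass to $L^2$ limits, by the portmanteau theorem and the lower semicontinuity of total variation. So for any two radii and any real $a,b$,
$$\text{(1) holds for }F=a(\ell_\varepsilon-L(\varepsilon))+b(\ell_{\varepsilon'}-L(\varepsilon')),\quad\kappa=|a|+|b|.\tag{11}$$
This proves (c) and (d).

For the constant $2/3$, let $\omega=\mathbf 1_K$, and let $\pi$ be the law of $G$ conditioned on $x+K$. Differentiating (6) shows that $\pi$ has mean $\nabla f(x)$ and covariance $I-A$, where $A=\nabla^2f(x)$. Its relative entropy with respect to the law of $G$ is $f(x)$. Gaussian laws maximize entropy for a given covariance, so
$$f(x)\ge\tfrac12|\nabla f(x)|^2+\tfrac12\operatorname{tr}\big(-A-\log(I-A)\big)\ge\tfrac12|\nabla f(x)|^2+\tfrac14\|A\|_{\rm HS}^2.$$
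By (4), $\mathbb Ef(G)\ge\frac32\operatorname{Var}f(G)$. In the limit, $\sigma^2\le\frac23L$.

We also record a covariance bound, valid for all $\varepsilon,\varepsilon'$:
$$0\le\operatorname{Cov}(\ell_\varepsilon,\ell_{\varepsilon'})\le L(\varepsilon/2).\tag{12}$$
Let $f,g$ be the functions (6) for these radii. In (2), $v_0=0$ by evenness, so by (7)
$$\operatorname{Cov}(f(G),g(G))=\int_0^1(1-t)\,\mathbb E\operatorname{tr}(A_t^fA_t^g)\,dt\in\big[0,\tfrac12\mathbb E\Delta f(G)\big].$$
Now take $b(a)=a$ in (8). Then $J(a)=L_n(\varepsilon/\sqrt a)$, where $L_n$ is the mean function for the $n$-th seminorm. By (8) at $a=1$ and convexity,
$$\mathbb E\Delta f(G)\le-\varepsilon L_n'(\varepsilon)\le2L_n(\varepsilon/2).$$
Letting $n\to\infty$ gives (12).

### 3.4. The lower bound on the variance

Ehrhard's inequality [9] states that $\Phi^{-1}\circ\mu$ is concave under Minkowski combinations of convex sets. We use it as Paouris and Valettas do in [16].

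Applied to the sublevel sets of $\ell_\varepsilon(\cdot)$, it shows that
$$q(z)=\inf\{t:\mathbb P(\ell_\varepsilon\le t)\ge\Phi(z)\}$$
is convex. Also $q$ is nondecreasing, $q(N)$ has the law of $\ell_\varepsilon$, and $m=q(0)$ is a median. For $z,y>0$, convexity gives $q(z)-m\ge z(m-q(-y))/y$. Hence
$$\sigma(\varepsilon)\ge\mathbb E[N(q(N)-m)]\ge\frac{m-q(-y)}{2y}.\tag{13}$$

Let $Y$ be an independent copy of $X$. The vectors $U=(X+\sqrt3Y)/2$ and $V=(\sqrt3X-Y)/2$ are independent with law $\mu$, and $Y=(\sqrt3U-V)/2$.

The event $\{\ell_\varepsilon(X)\le m,\ \|Y\|\le\varepsilon/8\}$ has probability at least $\frac12e^{-\varphi(\varepsilon/8)}$. On this event,
$$\ell_\varepsilon(U)\le\tfrac12\ell_\varepsilon(X)+\tfrac12\ell_\varepsilon(\sqrt3Y)\le\tfrac12m+\tfrac12\varphi(3\varepsilon/4)=:t.$$
Anderson's inequality gives $\mathbb P(\|Y\|\le\varepsilon/8\mid U)\le e^{-\varphi(\varepsilon/4)}$. Therefore
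$$\mathbb P(\ell_\varepsilon(U)\le t)\ge\tfrac12e^{-d(\varepsilon/8)}\ge\Phi(-y),\qquad y=\sqrt{2d(\varepsilon/8)}.$$
So $q(-y)\le t$, and (13) gives $4y\,\sigma(\varepsilon)\ge m-\varphi(3\varepsilon/4)$.

Since $m\ge L(\varepsilon)-\sigma(\varepsilon)$, part (a) and the convexity of $\varphi$ yield
$$(1+4y)\,\sigma(\varepsilon)\ge\varphi(\varepsilon/\sqrt2)-\varphi(3\varepsilon/4)\ge\Big(\frac34-\frac1{\sqrt2}\Big)d(\varepsilon)\ge\frac{d(\varepsilon)}{24}.$$
This completes (b). Optimality is proved in Section 5.

## 4. Proof of Theorem 2

Put $S(u)=\ell_{L^{-1}(u)}-u$ and $s(u)=\sigma(L^{-1}(u))$.

### 4.1. The upper law of the iterated logarithm

We show that for every $\mu$, almost surely,
$$|S(u)|\le\big(s(u)+o(\sqrt u)\big)\sqrt{2\log\log u}\qquad(u\to\infty).\tag{14}$$
Since $s(u)^2\le2u/3$ and $|m_\varepsilon-L(\varepsilon)|\le\sigma(\varepsilon)$, this proves (a), apart from the example of equality.

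By (10) and (11), for $u<v$ we have $|s(v)-s(u)|\le\sqrt{v-u}$ and
$$\mathbb P\big(|S(v)-S(u)|>\sqrt{2(v-u)t}+3t\big)\le2e^{-t}.\tag{15}$$

Fix $\eta\in(0,1)$ and let $u_j=\lfloor(1+\eta)^j\rfloor$. By Theorem 1(c) and the Borel–Cantelli lemma, a.s. for large $j$,
$$|S(u_j)|\le s(u_j)\sqrt{2(1+\eta)\log j}+3\log j.$$

Let $2^J$ be the least power of two not smaller than $u_{j+1}-u_j$. For large $j$ we have $2^J\le4\eta u_j$ and $J=O(j)$. For each $0\le i\le J$, divide $[u_j,u_j+2^J]$ into $2^i$ equal intervals, and apply (15) to each with $t_i=2\log j+i$. The total failure probability is at most $2j^{-2}\sum_i(2/e)^i$, which is summable in $j$.

Every integer in $[u_j,u_{j+1}]$ is reached from $u_j$ using at most one interval of each level. Since $S(u)+u$ is nondecreasing, passing to noninteger $u$ costs at most $1$. So a.s. for large $j$,
$$\sup_{u_j\le u\le u_{j+1}}|S(u)-S(u_j)|\le1+\sum_{i=0}^J\Big(\sqrt{2^{J-i+1}t_i}+3t_i\Big)\le C\sqrt{\eta u_j\log j},$$
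with $C$ absolute.

On this interval, $\log j\sim\log\log u$, $s(u_j)\le s(u)+\sqrt{2\eta u}$ and $s(u)\le\sqrt u$. Letting $\eta\downarrow0$ along a sequence proves (14).

### 4.2. Divergence of the variance

Suppose the support is infinite-dimensional, and fix $k$. Choose $y_1,\dots,y_k\in E^*$ orthonormal in $L^2(\mu)$. Put
$$\zeta_i=y_i(X),\qquad h_i=\mathbb E[\zeta_iX],\qquad X_0=X-\sum_i\zeta_ih_i.$$
Then $X_0$ is independent of $\zeta$, and $y_i(X_0)=0$. In particular $|y_i|\le\varepsilon\|y_i\|$ on $B(X_0,\varepsilon)$. The Cameron–Martin formula therefore gives
$$\Big|\ell_\varepsilon(X)-\ell_\varepsilon(X_0)-\tfrac12|\zeta|^2\Big|\le\varepsilon\sum_i|\zeta_i|\,\|y_i\|.$$
By independence, $\liminf_{\varepsilon\downarrow0}\sigma^2(\varepsilon)\ge\operatorname{Var}(|\zeta|^2/2)=k/2$. Since $k$ is arbitrary, (b) follows from Theorem 1(d).

### 4.3. The exact law of the iterated logarithm

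Under (R1) and (R2), we have $d(\varepsilon)\asymp d(\varepsilon/8)\asymp\varphi(\varepsilon)\asymp L(\varepsilon)$. Theorem 1(b) gives $s(u)^2\asymp u$, so (14) is the upper bound in (c).

For the lower bound, fix $\eta\in(0,1)$ and now set
$$u_j=\exp(j^{1+\eta}),\qquad \xi_j=S(u_j)/s(u_j),\qquad \delta_n=\exp(-n^\eta/2).$$
Let $n$ be large and $n\le j<l$. By (12) and (R1),
$$0\le\mathbb E\xi_j\xi_l\le C\sqrt{u_j/u_l}\le C\delta_n.$$
So $a\xi_j+b\xi_l$ has variance $(a^2+b^2)(1+O(\delta_n))$. Also (11) applies to it with $\kappa\le C\delta_n(|a|+|b|)$. The total variation bound then gives, uniformly in $a,b\in\mathbb R$,
$$\big|\mathbb Ee^{\mathrm i(a\xi_j+b\xi_l)}-e^{-(a^2+b^2)/2}\big|\le C\delta_n.\tag{16}$$

Take a nonzero smooth $\chi:\mathbb R\to[0,1]$ supported in $[0,1]$. Put
$$x_n=\sqrt{2(1-\eta)\log n},\qquad \chi_j=\chi(\xi_j-x_n),\qquad p_n=\mathbb E\chi(N-x_n)=n^{-1+\eta+o(1)}.$$
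By Fourier inversion and (16), $\mathbb E\chi_j=p_n+O(\delta_n)$ and $\mathbb E\chi_j\chi_l=p_n^2+O(\delta_n)$. Thus $\sum_{n\le j<2n}\chi_j$ has mean $np_n+o(1)\to\infty$ and variance at most $np_n+o(1)$.

By Chebyshev's inequality, with probability tending to one some $j\in[n,2n)$ satisfies $\xi_j\ge x_n$. So a.s. this happens for infinitely many $n$. Since $\log\log u_j=(1+\eta)\log j$, the upper limit in (c) is at least $\sqrt{(1-\eta)/(1+\eta)}$. Let $\eta\downarrow0$. The same argument applies to $-\xi_j$. ∎

## 5. Optimality

**Finite dimension.** Let $X=G$ in $\mathbb R^k$. As $\varepsilon\downarrow0$, formula (6) gives $\ell_\varepsilon-\varphi(\varepsilon)\to|G|^2/2$ in $L^2$, while $\varphi(\varepsilon/c)-\varphi(\varepsilon)\to k\log c$. So the bound $L(\varepsilon)\le\varphi(\varepsilon/c)$ forces $c\ge\sqrt e$.

The standardized $\chi^2_k$ law is at total variation distance of order $k^{-1/2}$ from the normal law. Hence the order in Theorem 1(d) is optimal, and the central limit theorem fails in finite dimension.

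**Equality in Theorem 2(a).** Let $n_j=(j!)^4$ and $b_j=\sqrt{n_j}/j$, so that $b_j^2=j^2n_{j-1}$. Let $E$ be the $c_0$-sum of the Euclidean spaces $\mathbb R^{n_j}$. With independent standard Gaussian vectors $G_j\in\mathbb R^{n_j}$, put
$$X=\Big(\frac{2^{-j}G_j}{\sqrt{2n_j}}\Big)_{j\ge1},\qquad \varepsilon_j=2^{-j}\sqrt{1-\frac1{2j}}.$$
Balls are products, so $\ell_{\varepsilon_j}=g_j(|G_j|)+V_j$. Here $V_j$ is the contribution of the blocks $i\ne j$, and
$$g_j(|x|)=-\log\mathbb P\big(|G_j-x|^2\le2n_j-b_j\sqrt{n_j}\big).$$
The function $g_j$ is convex and nondecreasing.

For $j\ge3$, Theorem 1(a) and (b) give
$$\operatorname{Var}V_j\le\mathbb EV_j\le\sum_{i\ne j}-\log\mathbb P\big(|G_i|\le\tfrac34\,2^{i-j}\sqrt{n_i}\big).$$
A term with $i>j$ is $O(1/n_i)$ by Chebyshev's inequality. A term with $i<j$ is $O((j-i)n_i)$, because $\mathbb P(|G_i|\le t\sqrt{n_i})\ge t^{n_i}/2$ for $t\le1$. The sum is thus $O(n_{j-1})=O(b_j^2/j^2)$. By Chebyshev and Borel–Cantelli, $V_j-\mathbb EV_j=O(b_j)$ a.s.

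The logarithmic moment generating function of $|G_j-x|^2-n_j-|x|^2$ is
$$-\frac{n_j}2\log(1-2\theta)-n_j\theta+\frac{2\theta^2|x|^2}{1-2\theta}.$$
For $|x|=\sqrt{n_j}+yb_j$ and $\theta=\lambda b_j/\sqrt{n_j}$, with $y$ and $\lambda$ fixed, this equals $(3\lambda^2+o(1))b_j^2$. The Gärtner–Ellis theorem gives
$$b_j^{-2}g_j(\sqrt{n_j}+yb_j)\to\frac{(1+2y)^2}{12}\qquad(|y|<\tfrac12).$$
These functions are convex in $y$, and the limit has derivative $1/3$ at zero. Hence
$$g_j(\sqrt{n_j}+t_j)=g_j(\sqrt{n_j})+(\tfrac13+o(1))\,b_jt_j\qquad\text{whenever }t_j=o(b_j).\tag{17}$$

The median of $|G_j|$ is $\sqrt{n_j}+O(1)$. The mean and median of $g_j(|G_j|)$ differ by at most the square root of the mean, by (9). So (17) gives $\mathbb Eg_j(|G_j|)=g_j(\sqrt{n_j})+O(b_j)$. In particular,
$$L(\varepsilon_j)\sim b_j^2/12,\qquad\log\log L(\varepsilon_j)\sim\log j.$$

The variables $T_j=|G_j|-\sqrt{n_j}$ are independent. By the Berry–Esseen theorem for $|G_j|^2$, their Kolmogorov distances to $N/\sqrt2$ are summable. The Borel–Cantelli lemmas give $\limsup\pm T_j/\sqrt{\log j}=1$ a.s. By (17),
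$$\ell_{\varepsilon_j}-L(\varepsilon_j)=(\tfrac13+o(1))\,b_jT_j+O(b_j)\quad\text{a.s.}$$
So the upper limit in Theorem 2(a) equals $\sqrt{12}/3=2/\sqrt3$.

By (14), the constant $2/3$ in Theorem 1(b) is then optimal too. Finally, for $c>\sqrt2$,
$$\varphi(\varepsilon_j/c)\ge-\log\mathbb P(|G_j|^2\le2n_j/c^2)\ge c'n_j$$
with $c'>0$, whereas $L(\varepsilon_j)=o(n_j)$. So $\sqrt2$ in Theorem 1(a) is optimal. ∎

## 6. Proof of Theorem 3

Let $\Gamma(t)=t|L'_+(t)|$, where $L'_+$ is the right derivative. By Theorem 1 and convexity,
$$\sigma^2(t)\le L(t)-\varphi(t)\le L(t)-L(\sqrt e\,t)\le\Gamma(t).$$
By Theorem 2(b), $\Gamma(t)\to\infty$ as $t\downarrow0$.

Put $\varepsilon=L^{-1}(r)$ and $Z_r=\min_{i\le e^r}\|X-Y_i\|$. Fix $\eta\in(0,1)$. For $t$ with $|t/\varepsilon-1|\ge\eta$, let $\Delta=|L(t)-r|$. Then $\sigma^2(t)\le C_\eta\Delta$, for the following reasons.

- If $t>\varepsilon$, convexity gives $\Delta\ge(1-\varepsilon/t)\Gamma(t)\ge\frac\eta2\sigma^2(t)$.
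- If $t<\varepsilon$, convexity gives $\Delta\ge\eta\Gamma(\varepsilon)\ge\eta\sigma^2(\varepsilon)$, and (10) gives $\sigma(t)\le\sigma(\varepsilon)+\sqrt\Delta$.

By Theorem 1(c), $\mathbb P(|\ell_t-L(t)|>\Delta/2)\le2e^{-c\Delta}$ for some $c=c(\eta)\in(0,1/4)$.

We have $\mathbb P(Z_r>t\mid X)=(1-e^{-\ell_t})^{\lfloor e^r\rfloor}$. Suppose $|\ell_t-L(t)|\le\Delta/2$. If $t>\varepsilon$, this conditional probability is at most $\exp(-e^{\Delta/2}/2)$. If $t<\varepsilon$, it is at least $1-e^{-\Delta/2}$. Hence
$$\mathbb P(Z_r>t)\le3e^{-c\Delta}\ \text{ for }t\ge(1+\eta)\varepsilon,\qquad \mathbb P(Z_r\le t)\le3e^{-c\Delta}\ \text{ for }t\le(1-\eta)\varepsilon.\tag{18}$$

Given $M$, choose $t_0$ with $c\Gamma\ge M$ on $(0,t_0]$. Then $c\Delta\ge M|\log(t/\varepsilon)|$ for $t,\varepsilon\le t_0$. Since $M$ is arbitrary, (18) shows that $Z_r/\varepsilon\to1$ in probability.

Take $M=2s$. Then $\mathbb P(Z_r>t)\le3(\varepsilon/t)^{2s}$ for $2\varepsilon\le t\le t_0$. Also,
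$$\mathbb E[Z_r^s;Z_r>t_0]\le\big(\mathbb E\|X-Y_1\|^{2s}\big)^{1/2}\,\mathbb P(Z_r>t_0)^{1/2}=O(\varepsilon^s).$$
So every moment of $Z_r/\varepsilon$ stays bounded as $r\to\infty$. By uniform integrability, $D(r,s)\sim L^{-1}(r)$. Theorem 1(a) gives $L^{-1}\le\sqrt e\,\varphi^{-1}$.

The lower bound for $D_{\rm opt}$ is the usual argument of [5]. Let $t=\varphi^{-1}(r)$. By Anderson's inequality and convexity, any $\lfloor e^r\rfloor$ balls of radius $(1-\eta)t$ have total measure at most
$$e^{\varphi(t)-\varphi((1-\eta)t)}\le e^{-\eta d(t)}.$$
This tends to zero, because $d(t)\ge L(2t)-\varphi(2t)\ge\sigma^2(2t)\to\infty$. ∎

## 7. Proof of Theorem 4

We follow the scheme used for centered balls in [12, 13]: superadditivity, a Tauberian theorem, and comparison with $R$. The missing ingredient for random centers is the following form of Anderson's inequality, which replaces the Markov property.

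**Lemma 6.** In the setting of Section 3.1, let $w$ be a weight and $g(x)=\mathbb Ew(X-x)$. Then
$$\mathbb E\,\frac{g(X+u)}{g(X)}\le1\qquad\text{for every }u\in E.$$
Consequently, for every probability measure $\pi$ on $E$,
$$\mathbb E\Big[-\log\int g(X+u)\,\pi(du)\Big]\ge\mathbb E[-\log g(X)].\tag{19}$$

*Proof.* For the weight $w_n$ we have $g(x)=h(z_1(x),\dots,z_n(x))$, where $h$ is even and log-concave on $\mathbb R^n$. The function $f(x)=-\log h(Tx)$ is the one in (6). By (7),
$$\rho(x)=(2\pi)^{-k/2}\exp\big(f(x)-|x|^2/2\big)$$
is even and log-concave. Put
$$I(y)=\mathbb E\,\frac{h(TG+y)}{h(TG)}=\int h(Tx+y)\rho(x)\,dx.$$
The integrand is jointly log-concave in $(x,y)$, and $I$ is even. The Prékopa–Leindler inequality gives $I(y)=\sqrt{I(y)I(-y)}\le I(0)=1$.

Since $g(X)>0$ a.s., Fatou's lemma extends the bound from $w_n$ to $w$. Integrating in $u$ and using $\log y\le y-1$ gives (19). ∎

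### 7.1. The Riemann–Liouville process

In this subsection we use only $\varphi_R(\varepsilon)\asymp\varepsilon^{-\gamma}$. Primes denote independent copies, and $\mathbb E'$ is expectation over them.

Let $w_I(f)=\exp(-\|f\|_I^p)$ if $p<\infty$, and $w_I(f)=\mathbf 1\{\|f\|_I\le1\}$ if $p=\infty$. Then $w_{[0,a+b]}\le w_{[0,a]}w_{[a,a+b]}$. Define
$$g_a(x)=\mathbb E'w_{[0,a]}(R'-x),\qquad A(a)=\mathbb E[-\log g_a(R)].$$

Write $R(a+t)=\tilde R(t)+V(t)$, where $\tilde R(t)=\int_a^{a+t}(a+t-s)^{H-1/2}dW(s)$. The process $\tilde R$ is a copy of $R$ independent of $\mathcal F_a=\sigma(W(s):s\le a)$, and $V$ is $\mathcal F_a$-measurable. Decompose $R'$ in the same way and integrate out $\tilde R'$. This gives
$$g_{a+b}(R)\le\mathbb E'\big[w_{[0,a]}(R'-R)\,g_b(\tilde R+V-V')\big]=g_a(R)\int g_b(\tilde R+u)\,\pi(du).$$
Here $\pi$ is the law of $V-V'$ when the primed variables are reweighted by $w_{[0,a]}(R'-R)/g_a(R)$.

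The measure $\pi$ is $\mathcal F_a$-measurable. Applying (19) conditionally on $\mathcal F_a$ yields
$$A(a+b)\ge A(a)+A(b).$$
By Fekete's lemma, $A(a)/a\to c_*:=\sup_aA(a)/a\in(0,\infty]$ as $a\to\infty$.

*The case $p=\infty$.* Self-similarity gives $A(a)=L(a^{-1/\gamma})$. So $\varepsilon^\gamma L(\varepsilon)\to c_*$, which is finite by Theorem 1(a).

*The case $p<\infty$.* Put $q=p(H-\beta)=1+p/\gamma$ and
$$\Lambda_\theta=-\log\mathbb E'\exp(-\theta\|R'-R\|^p).$$
Self-similarity gives $\mathbb E\Lambda_{a^q}=A(a)$. The bound $\Lambda_\theta\le\theta\varepsilon^p+\ell_\varepsilon$, with $\varepsilon=a^{-1/\gamma}$, shows that $A(a)=O(a)$. So $c_*<\infty$.

By (9), $\operatorname{Var}\Lambda_\theta\le\mathbb E\Lambda_\theta$. Apply Chebyshev and Borel–Cantelli along $\theta=j^{2q}$, and then use monotonicity in $\theta$. This gives $\Lambda_\theta\sim c_*\theta^{1/q}$ a.s.

De Bruijn's Tauberian theorem [2, Theorem 4.12.9] states that, for a random variable $\xi\ge0$ and $q>1$, the relation $-\log\mathbb Ee^{-\theta\xi}\sim c_*\theta^{1/q}$ as $\theta\to\infty$ implies
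$$-\log\mathbb P(\xi\le t)\sim(q-1)(c_*/q)^{q/(q-1)}\,t^{-1/(q-1)}\qquad(t\downarrow0).$$
Apply it, for almost every fixed $R$, to $\xi=\|R'-R\|^p$ and $t=\varepsilon^p$. Since $p/(q-1)=\gamma$, the variable $\varepsilon^\gamma\ell_\varepsilon$ converges a.s. to a constant.

In both cases, Theorem 2(a) shows that $\varepsilon^\gamma\ell_\varepsilon$ and $\varepsilon^\gamma L(\varepsilon)$ a.s. have the same limit $\mathcal K\in(0,\infty)$.

### 7.2. Fractional Brownian motion

Up to a constant factor, the Mandelbrot–Van Ness representation reads $X=R+M$, where
$$M(t)=\int_0^\infty\big[(t+s)^{H-1/2}-s^{H-1/2}\big]d\tilde W(s)$$
and $\tilde W$ is a Brownian motion independent of $R$. If $H=1/2$, then $M=0$ and we are done.

The process $M$ is continuous, vanishes at $0$, and is smooth on $(0,1]$. Its derivatives satisfy $\|M^{(k)}(t)\|_{L^2(\mathbb P)}=C_kt^{H-k}$ for $k=1,2$.

Put $Y(t)=t^{1-\alpha}\dot M(t)$ and $Y(0)=0$. Differentiating and integrating gives
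$$\|Y(t)-Y(s)\|_{L^2(\mathbb P)}\le C|t^{H-\alpha}-s^{H-\alpha}|.$$
So $[0,1]$ is covered by $O(1/\varepsilon)$ balls of radius $\varepsilon$ in the canonical metric of $Y$. For a centered Gaussian process with such covering numbers, Talagrand's small ball estimate [11, p. 257] states that
$$-\log\mathbb P\Big(\sup_{s,t}|Y(t)-Y(s)|\le\varepsilon\Big)=O(1/\varepsilon).$$
We have $|M(t)-M(s)|\le\alpha^{-1}|t-s|^\alpha\sup|Y|$ and $\gamma\ge1/H>1$. The Hölder domination assumption therefore gives
$$\varphi_M(\varepsilon)=O(1/\varepsilon)=o(\varepsilon^{-\gamma}).$$

By Anderson's inequality and independence,
$$\varphi_X(2\varepsilon)-\varphi_M(\varepsilon)\le\varphi_R(\varepsilon)\le\varphi_X(\varepsilon).$$
So $\varphi_R\asymp\varepsilon^{-\gamma}$, and Section 7.1 gives $\varepsilon^\gamma L_R(\varepsilon)\to\mathcal K$.

For $0<\delta<1$,
$$L_R(\varepsilon)\le L_X(\varepsilon)\le L_R((1-\delta)\varepsilon)+L_M(\delta\varepsilon).$$
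The first inequality is (19) for $R$, applied conditionally on $M$, with $\pi$ the law of $M-M'$. The second follows from the triangle inequality and independence. By Theorem 1(a), $L_M(\delta\varepsilon)\le\varphi_M(\delta\varepsilon/\sqrt e)=o(\varepsilon^{-\gamma})$.

Letting $\varepsilon\downarrow0$ and then $\delta\downarrow0$ gives $\varepsilon^\gamma L_X(\varepsilon)\to\mathcal K$. Theorem 2(a) gives the almost sure limit. For both processes, the bounds on $\mathcal K$ follow from Theorem 1(a). ∎
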